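# Efficient subdivision in hyperbolic groups without tree approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader, Furman and Sauer proved that the ordinary homology and the Sobolev homology of a hyperbolic group have the same image in $\ell^1$-homology, for every complete normed coefficient module. We give a short proof from the definition of thin triangles. Their approximation by trees is replaced by one explicit homotopy, in which all but a bounded number of the prisms over a small simplex are degenerate.

## 1. Introduction

### The theorem

Let $G$ be a finitely generated group with a word metric $d$. An *$n$-simplex* is a tuple $\sigma=(x_0,\dots,x_n)\in G^{n+1}$. Let $C_n$ be the free abelian group on the $n$-simplices, with the diagonal $G$-action and the boundary
$$\partial\sigma=\sum_j(-1)^j(x_0,\dots,\widehat{x_j},\dots,x_n).$$
The *Rips complex* $C_*^r\subset C_*$ is spanned by the simplices of diameter at most $r$. We write $C_*^{(1)}$ and $C_*^{(1,1)}$ for $C_*$ with the *$\ell^1$-norm* and the *Sobolev norm*, respectively:
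$$\Big\|\sum a_\sigma\sigma\Big\|_1=\sum|a_\sigma|,\qquad \Big\|\sum a_\sigma\sigma\Big\|_{1,1}=\sum|a_\sigma|\,(1+\operatorname{diam}\sigma).$$

As in [BFS], norms on abelian groups satisfy $\|mv\|=|m|\,\|v\|$ for $m\in\mathbb Z$. A *normed $\mathbb ZG$-module* is a normed abelian group with an action of $G$ by isometric automorphisms. It need not be a vector space: the application in [BFS] uses $L^1(X,\mathbb Z)$.

All tensor products are over $\mathbb ZG$, with the first factor made into a right module by inversion. The completed tensor product $M\widehat\otimes E$ is the complete normed abelian group that is universal for bounded, biadditive, $G$-balanced maps from $M\times E$ to complete normed abelian groups. The natural chain maps
$$C_*\otimes E\longrightarrow C_*^{(1,1)}\widehat\otimes E\longrightarrow C_*^{(1)}\widehat\otimes E$$
induce the *comparison maps* between the homologies of these three complexes:
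$$H_*(G,E)\longrightarrow H_*^{(1,1)}(G,E)\longrightarrow H_*^{(1)}(G,E).\tag{1}$$

**Theorem A** ([BFS, Theorem 1.6]). *Let $G$ be a hyperbolic group and $E$ a complete normed $\mathbb ZG$-module. Then $H_*(G,E)$ and $H_*^{(1,1)}(G,E)$ have the same image in $H_*^{(1)}(G,E)$.*

Write $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$ for the Gromov product. We use the definition of hyperbolicity by $\delta$-thin triangles in the Cayley graph:

> **(T)** If $\alpha,\beta$ are geodesics from $o$ to $x$ and to $y$, and $0\le t\le (x|y)_o$, then $d(\alpha(t),\beta(t))\le\delta$.

Such triangles are also $\delta$-slim: each side lies within $\delta$ of the union of the other two. Conversely, $\delta_0$-slimness, the definition used in [BFS], implies (T) with $\delta$ depending only on $\delta_0$ [BH, III.H.1.17].

The substance of Theorem A is the following subdivision theorem. It is [BFS, Theorem 1.7], with an explicit radius.

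**Theorem B.** *Assume (T), and put $r_n=n(3\delta+1)$. There is a $\mathbb ZG$-chain map $f\colon C_*\to C_*$ with $f_0=\mathrm{id}$ such that, for every $n$, we have $f_n(C_n)\subset C_n^{r_n}$ and $f_n\colon C_n^{(1,1)}\to C_n^{(1)}$ is bounded.*

### Previous work

The simplest proof I know in the literature is the original one. It constructs $f(\sigma)$ inductively, by filling the cycle $f(\partial\sigma)$ inside a union of geodesics between the vertices of $\sigma$. The filling takes four steps [BFS, §4]:

1. Quote Gromov's tree approximation theorem for the geodesics issuing from one vertex.
2. Extend the approximation to the geodesics between all pairs of vertices.
3. By a second induction on degree, contract the Rips complex of a net in a tree, controlling norms and supports.
4. Transfer the contraction back through a pair of rough isometries, and correct the error by a further homotopy.

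Contractions of metric trees are also used in Puschnigg's later work with complex coefficients [P, §4.2].

One could instead obtain the fillings from the linear isoperimetric inequalities for hyperbolic groups in all positive degrees. These are due to Lang [L] for integral cycles and to Mineyev [M] for real cycles, and Theorem A would need the integral version. That route moves the difficulty into a stronger theorem.

### What is new

The contribution is the proof of the filling lemma in §2. It replaces all four steps by the prism operator of the single family of maps (2). The norm estimate uses only that Gromov products are $1$-Lipschitz, and the diameter estimate comes directly from (T). No auxiliary space is constructed, and no theorem about hyperbolic groups is quoted in the proofs of Theorems A and B. The only added ingredient is the classical normalization of chains, which we carry out in one paragraph.

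The outer induction in §3 and the formal deduction in §4 follow [BFS], and are proved here in full. In §5 we also obtain a radius independent of the degree, which is stated without proof in [BFS, Remark 1.8].

Two ideas behind (2) are borrowed. The use of Gromov products to decide when geodesics merge also underlies tree approximation [G]. The rule "send each point to the first admissible centre" is familiar from metric partitions, for example [CKR].

## 2. The filling lemma

A simplex is *degenerate* if two consecutive entries are equal. Degenerate simplices span a subcomplex of $C_*$. Let $\bar C_*$ be the quotient, with the $\ell^1$-norm for its basis of nondegenerate simplices. For $Y\subset G$, let $\bar C_*^r(Y)$ be the subcomplex spanned by the simplices with entries in $Y$ and diameter at most $r$.

The *hull* $Y(\sigma)$ is the set of elements of $G$ that lie on some geodesic between two entries of $\sigma$. It contains the hull of every face of $\sigma$, and $Y(g\sigma)=gY(\sigma)$.

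**Lemma.** *Let $\sigma=(x_0,\dots,x_n)$ with $n\ge1$, and let $Y=Y(\sigma)$. For $k\ge1$ and $r\ge0$, every cycle $z\in\bar C_k^r(Y)$ is the boundary of a chain $b\in\bar C_{k+1}^{\,r+3\delta+1}(Y)$ with*
$$\|b\|_1\le (k+1)\,n\,(r+2)\,\|z\|_1 .$$

*Proof.* Put $o=x_0$ and $|y|=d(o,y)$, and take all Gromov products at $o$. For each $y\in Y$ choose a geodesic $\gamma_y$ from $o$ to $y$, and set $\gamma_y(t)=y$ for $t\ge|y|$. For integers $t\ge0$ define $\pi_t\colon Y\to Y$ by
$$
\pi_t(y)=\begin{cases}\gamma_{x_i}(t)&\text{for the least } i\in\{1,\dots,n\}\text{ with }(y|x_i)\ge t,\\ y&\text{if there is no such } i.\end{cases}\tag{2}
$$
Then $\pi_0$ is constant, and $\pi_T=\mathrm{id}$ for $T=1+\operatorname{diam}\sigma$.

The usual prism operator
$$P_t(y_0,\dots,y_m)=\sum_{j=0}^m(-1)^j(\pi_ty_0,\dots,\pi_ty_j,\ \pi_{t+1}y_j,\dots,\pi_{t+1}y_m)$$
satisfies $\partial P_t+P_t\partial=(\pi_{t+1})_*-(\pi_t)_*$. It sends degenerate simplices to combinations of degenerate simplices, so it is defined on the quotient. Put
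$$b=\sum_{t=0}^{T-1}P_tz .$$
Then $\partial b=z-(\pi_0)_*z=z$, since a constant simplex of dimension $k\ge1$ is degenerate.

It remains to estimate the prisms over one simplex $\tau=(y_0,\dots,y_k)$ in $Y$ of diameter at most $r$.

**Norm.** Each function $y\mapsto(y|x_i)$ is $1$-Lipschitz, so its values on $\tau$ lie in an interval $J_i$ of length at most $r$. There are at most $n(r+2)$ integers $t$ for which $[t,t+1]$ meets $J_1\cup\dots\cup J_n$. For any other $t$, the set
$$\{\,i : (y_j|x_i)\ge s\,\}$$
is the same for all $j$ and for both $s=t$ and $s=t+1$. There are two cases.

- If this set is empty, then $\pi_t$ and $\pi_{t+1}$ both fix the entries of $\tau$. The terms of $P_t\tau$ have the form $(y_0,\dots,y_j,y_j,\dots,y_k)$.
- If it is nonempty, then $\pi_t$ and $\pi_{t+1}$ are both constant on $\tau$. The terms of $P_t\tau$ have the form $(p,\dots,p,q,\dots,q)$, with $k+2\ge3$ entries.

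In both cases every term is degenerate, so $P_t\tau=0$. Each of the remaining prisms has $k+1$ terms. This proves the bound on $\|b\|_1$.

**Diameter.** We claim that for $y,y'\in Y$ and all integers $t\ge0$,
$$d\big(\pi_ty,\gamma_y(t)\big)\le\delta,\qquad d\big(\gamma_y(t),\gamma_{y'}(t)\big)\le d(y,y')+\delta.\tag{3}$$

In the first case of (2), the first inequality is (T). In the second case, recall that $y$ lies on a geodesic between two entries of $\sigma$. By slimness, $y$ is within $\delta$ of a point $w$ on some $\gamma_{x_i}$ with $i\ge1$. Hence
$$d(y,x_i)\le\delta+|x_i|-|w|\le2\delta+|x_i|-|y|.$$
Thus $t>(y|x_i)\ge|y|-\delta$, and $\gamma_y(t)$ is within $\delta$ of $y=\pi_ty$.

For the second inequality, put $s=(y|y')$. If $t\le s$, apply (T). If $t>s$, go back along both geodesics to time $s$ and apply (T) there. This gives the bound $(|y|-s)+\delta+(|y'|-s)=d(y,y')+\delta$, and proves (3).

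Since $d(\gamma_y(t),\gamma_y(t+1))\le1$, it follows from (3) that all vertices occurring in $P_t\tau$ are within $r+3\delta+1$ of each other. ∎

## 3. Proof of Theorem B

We first construct a $\mathbb ZG$-chain map $F\colon C_*\to\bar C_*$ with $F_0=\mathrm{id}$ and constants $K_n$ such that, for every $n$-simplex $\sigma$ with $n\ge1$,
$$F_n\sigma\in\bar C_n^{\,r_n}(Y(\sigma)),\qquad\|F_n\sigma\|_1\le K_n\operatorname{diam}\sigma.\tag{4}$$
These conditions are invariant under translation. So it suffices to define $F_n$ on the simplices with $x_0=1$, which form a $\mathbb ZG$-basis of $C_n$.

Let $F_1(1,g)$ be the sum of the oriented edges of a geodesic from $1$ to $g$. Then (4) holds with $K_1=1$.

Let $n\ge2$. By induction, $F_{n-1}\partial\sigma$ is a cycle in $\bar C_{n-1}^{\,r_{n-1}}(Y(\sigma))$ of norm at most $(n+1)K_{n-1}\operatorname{diam}\sigma$. Let $F_n\sigma$ be its filling from the Lemma. Then $\partial F_n=F_{n-1}\partial$, and (4) holds with
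$$K_n=n^2(n+1)(r_{n-1}+2)K_{n-1}.$$

It remains to return from $\bar C_*$ to $C_*$. Define the cone by $x*(y_0,\dots,y_k)=(x,y_0,\dots,y_k)$, extended linearly. It preserves the $\ell^1$-norm, and $\partial(x*z)=z$ for every cycle $z$ (of coefficient sum zero, if the degree is $0$). Define an equivariant map $N\colon C_*\to C_*$ by
$$N_0=\mathrm{id},\qquad N_n\sigma=x_0*N_{n-1}\partial\sigma .$$
By induction, $N$ is a chain map, $N\sigma$ involves only entries of $\sigma$, and $\|N_n\sigma\|_1\le(n+1)!$. The boundary of a degenerate simplex is a combination of degenerate simplices, and is zero if $n=1$. So, again by induction, $N$ kills degenerate simplices. It therefore descends to a chain map $\bar N\colon\bar C_*\to C_*$.

Put $f=\bar NF$. Then $f_0=\mathrm{id}$ and $f_n(C_n)\subset C_n^{r_n}$, and for $n\ge1$ we have
$$\|f_n\sigma\|_1\le(n+1)!\,K_n\operatorname{diam}\sigma .$$
This proves Theorem B. ∎

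## 4. Proof of Theorem A

By (1), the image of ordinary homology is contained in that of Sobolev homology. The reverse inclusion follows from Theorem B and two observations.

**The map $f$ is boundedly homotopic to the identity.** Define equivariant maps $h_n\colon C_n\to C_{n+1}$ by $h_{-1}=h_0=0$ and
$$h_n\sigma=x_0*(\sigma-f_n\sigma-h_{n-1}\partial\sigma).$$
By induction the chain in parentheses is a cycle, and so
$$\partial h+h\partial=\mathrm{id}-f.\tag{5}$$
Coning preserves the $\ell^1$-norm, and $\partial$ is bounded for the Sobolev norm. So by induction each $h_n\colon C_n^{(1,1)}\to C_{n+1}^{(1)}$ is bounded.

**Completion does not change $C_k^r\otimes E$.** Give $C_k^r$ the $\ell^1$-norm. Since balls in $G$ are finite, $C_k^r$ has a finite $\mathbb ZG$-basis of simplices $\sigma_1,\dots,\sigma_m$. Thus $C_k^r\otimes E=E^m$. This group is complete for the sum norm, and the canonical map $C_k^r\times E\to E^m$ is bounded. Any bounded, biadditive, balanced map $\varphi$ on $C_k^r\times E$ factors uniquely through $E^m$, by the bounded homomorphism $(v_j)\mapsto\sum_j\varphi(\sigma_j,v_j)$. This is the universal property of the completed tensor product, so the natural map is an isomorphism:
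$$C_k^r\otimes E\xrightarrow{\ \cong\ }C_k^r\,\widehat\otimes\,E.\tag{6}$$

Now let $z\in C_n^{(1,1)}\widehat\otimes E$ be a cycle, and put $r=r_n$. In degrees at most $n$, the map $f$ is a bounded equivariant chain map $C_*^{(1,1)}\to C_*^r$. So $(f_n\widehat\otimes\mathrm{id})z$ is a cycle in $C_n^r\widehat\otimes E$. By (6), applied in degrees $n$ and $n-1$, it is a cycle in $C_n^r\otimes E$. It therefore defines a class in $H_n(G,E)$.

By (5), the images of $z$ and $(f_n\widehat\otimes\mathrm{id})z$ in $C_n^{(1)}\widehat\otimes E$ differ by the boundary $\partial(h_n\widehat\otimes\mathrm{id})z$. Hence the image of $[z]$ in $H_n^{(1)}(G,E)$ comes from $H_n(G,E)$. ∎

## 5. A radius independent of the degree

This section is not needed for Theorems A and B. It uses Rips's theorem: for $R\ge4\delta+6$, the augmented complex $C_*^R\to\mathbb Z\to0$ is exact [BH, III.Γ.3.23]. The device of composing with a chain map into this complex also appears in [CP].

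**Corollary.** *For $R\ge4\delta+6$ there is a $\mathbb ZG$-chain homotopy equivalence $C_*\to C_*^R$ which is the identity in degree $0$ and is bounded from the Sobolev norm to the $\ell^1$-norm in every degree.*

*Proof.* Both complexes are free resolutions of $\mathbb Z$, so there is a $\mathbb ZG$-chain map $\rho\colon C_*\to C_*^R$ with $\rho_0=\mathrm{id}$. There are finitely many $G$-orbits of $n$-simplices of diameter at most $r_n$, so $\rho_n$ is $\ell^1$-bounded on $C_n^{r_n}$. Hence $\rho f$ has the required bounds. It is a map of free resolutions lifting $\mathrm{id}_{\mathbb Z}$, and is therefore a chain homotopy equivalence. ∎

## References

- **[BFS]** U. Bader, A. Furman, R. Sauer, *Efficient subdivision in hyperbolic groups and applications*, Groups Geom. Dyn. 7 (2013), 263–292. Numbering refers to the March 2010 preprint, arXiv:1003.1562.
- **[BH]** M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
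- **[CKR]** G. Călinescu, H. Karloff, Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005), 358–372.
- **[CP]** J.-M. Cabrera, M. Puschnigg, *Finitely summable $\gamma$-elements for word-hyperbolic groups*, arXiv:2001.09979.
- **[G]** M. Gromov, *Hyperbolic groups*, in Essays in Group Theory, MSRI Publ. 8, Springer, 1987, 75–263.
- **[L]** U. Lang, *Higher-dimensional linear isoperimetric inequalities in hyperbolic groups*, Internat. Math. Res. Notices 2000, no. 13, 709–717.
- **[M]** I. Mineyev, *Higher dimensional isoperimetric functions in hyperbolic groups*, Math. Z. 233 (2000), 327–345.
- **[P]** M. Puschnigg, *Local cyclic homology of group Banach algebras I: Hyperbolic groups*, arXiv:1612.07588.
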